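\documentclass{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}
\title{Radiating black holes without symmetry in 4D Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Maharaj [arXiv:2003.09841] extended the spherical Vaidya black hole to $4D$ Einstein-Gauss-Bonnet gravity. We remove the symmetry assumption, working in the vector-tensor formulation of the theory. We show that any solution of general relativity (GR), with any null geodesic congruence aligned with its matter, generates exact solutions through one ordinary differential equation along the rays. For positive coupling and matter obeying the null energy condition, every solution with a nowhere vanishing null vector field arises locally in this way. For twist-free rays we integrate the equation in closed form. The resulting family contains the Ghosh-Maharaj solution, arbitrarily accelerating black holes, black holes emitting gravitational waves, and rotating black holes. For the Robinson-Trautman members we bound the event horizon from both sides, with no expansion in the luminosity. We also find that a smooth vacuum pulse can expose the singularity of a Schwarzschild black hole.
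\end{abstract}

\maketitle

\section{INTRODUCTION}
Among metric theories of gravity, those of Lovelock \cite{Lovelock} are singled out by their second-order field equations. The first correction to general relativity (GR) in this hierarchy gives the Einstein-Gauss-Bonnet Lagrangian
\begin{equation}\label{egb}
{\cal L}=R+\hat\alpha\left(R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}\right),
\end{equation}
whose static black holes were found by Boulware and Deser \cite{BD}. In $D$ dimensions they depend on the coupling through $\alpha=(D-3)(D-4)\hat\alpha$. Glavan and Lin \cite{GL} kept $\alpha$ fixed as $D\to4$ and obtained a black hole with metric function
\begin{equation}\label{gl}
f=1+\frac{r^2}{2\alpha}\left[1-\sqrt{1+\frac{8\alpha M}{r^3}}\right].
\end{equation}
This limit does not define field equations for a general metric \cite{GST}. There are, however, four-dimensional regularizations of the Gauss-Bonnet term that have second-order equations and admit (\ref{gl}). One uses a scalar field \cite{ST}. Another, due to Charmousis, Fernandes and Hassaine \cite{CFH}, uses a vector field.

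Ghosh and Maharaj \cite{GM} showed that (\ref{gl}) with $M=M(v)$ describes a black hole with null dust, as in Vaidya's solution \cite{Vaidya}. (Their coupling is half of our $\alpha$.) They also located its horizons to first order in the luminosity, by the method of York \cite{York}. Their solution has counterparts for more general null fluids \cite{GK}, in scalar-tensor theories \cite{BCHL}, and in wider classes of effective and quasitopological theories \cite{eff}. These extensions retain spherical symmetry, so they describe neither recoil nor gravitational radiation.

The closest work beyond spherical symmetry is that of Fernandes \cite{Fernandes}. He aligned a null vector field with the principal congruence of a stationary, axisymmetric Kerr-Schild metric, and reduced a class of vector-tensor theories to one radial equation. He solved it for special couplings and left the Gauss-Bonnet theory of Ref.~\cite{CFH} to numerical work. These solutions have been extended to five dimensions \cite{HH}, and their thermodynamics has been studied \cite{Liu}. References \cite{Fernandes,HH} observe that their metrics are Kerr or Myers-Perry plus a multiple of the square of the vector field, and our result extends this observation to arbitrary spacetimes. A generating method of similar form, for a gradient field along timelike or spacelike geodesics, is known in bumblebee gravity \cite{bumble}.

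In this letter we solve the null sector of the theory of Ref.~\cite{CFH} in terms of GR, assuming no symmetry and no special algebraic type. Section~\ref{sec:sol} gives the reduction and the radiating and rotating solutions that follow from it. To our knowledge they include the first exact nonspherical radiating black holes of $4D$ Einstein-Gauss-Bonnet gravity, and the first rotating black holes of Ref.~\cite{CFH} given by quadratures. Section~\ref{sec:hor} treats the horizons. Appendix~\ref{app:charge} adds charge, and Appendix~\ref{app:D} shows that the accelerating solutions also follow from the original prescription of Refs.~\cite{GL,GM}.

\section{Black holes in the vector-tensor 4D Einstein-Gauss-Bonnet gravity}\label{sec:sol}
The action is \cite{CFH}
\begin{equation}\label{action}
{\cal I}=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R-2\Lambda-\alpha\left(4G^{ab}W_aW_b+8W^2\,\nabla_aW^a+6W^4\right)\right]+{\cal I}_{\rm matter},
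\end{equation}
where $W^2=W_aW^a$, $\alpha\neq0$, and matter couples only to $g_{ab}$. The signature is $(-+++)$ and all fields are smooth. We consider configurations with $W^2\equiv0$, a condition imposed only after varying the action. The black hole (\ref{gl}) is supported by such a field \cite{CFH}.

\subsection{Kerr-Schild identities}
Let $\bar g$ be any Lorentzian metric and $\ell$ an affinely parametrized null geodesic vector field. We write
\begin{equation}
X'=\ell^a\partial_aX,\qquad \Theta=\bar\nabla_a\ell^a,\qquad \omega^2=\bar\nabla_{[a}\ell_{b]}\bar\nabla^{[a}\ell^{b]}.
\end{equation}
Put $g_{ab}=\bar g_{ab}+h_{ab}$, with $h_{ab}=H\ell_a\ell_b$ and $H$ arbitrary. Then $g^{ab}=\bar g^{ab}-H\ell^a\ell^b$ and $\det g=\det\bar g$. For a null field, the affine geodesic equation reads $\ell^a\partial_{[a}\ell_{b]}=0$. Hence it also holds for $g$, and $\ell^a$, $\Theta$ and $\omega^2$ are the same in both metrics.

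We need two properties of this transformation. They are classical \cite{KS}, and we derive them for completeness. Let
\[
B^a{}_{bc}=\tfrac12\left(\bar\nabla_bh^a{}_c+\bar\nabla_ch^a{}_b-\bar\nabla^ah_{bc}\right).
\]
The relations $\ell^a\ell_a=0$ and $\ell^a\bar\nabla_a\ell_b=\ell^a\bar\nabla_b\ell_a=0$ give $B^a{}_{ab}=0$ and
\begin{align}
\ell_aB^a{}_{bc}&=-\tfrac12H'\ell_b\ell_c, & B^a{}_{bc}\ell^c&=\tfrac12H'\ell^a\ell_b,\nonumber\\
B^a{}_{bc}\bar\nabla_a\ell^c&=-\omega^2H\ell_b, & B^a{}_{bd}B^d{}_{ca}&=\left(\tfrac12H'^2-\omega^2H^2\right)\ell_b\ell_c .\label{Bid}
\end{align}
For the last identity, set $Z_{dab}=\bar\nabla_dh_{ab}-\bar\nabla_ah_{db}$. Then
$4B^a{}_{bd}B^d{}_{ca}=\bar\nabla_bh^{ad}\bar\nabla_ch_{ad}-Z^{da}{}_bZ_{dac}$.
The first term vanishes, and $Z^{da}{}_bZ_{dac}=(4\omega^2H^2-2H'^2)\ell_b\ell_c$.

The connections of $g$ and $\bar g$ differ by $B^a{}_{bc}+\tfrac12HH'\ell^a\ell_b\ell_c$. With $\kappa=\tfrac12(H''+\Theta H')+\omega^2H$, Eq.~(\ref{Bid}) yields
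\begin{equation}
R_{bc}=\bar R_{bc}+\bar\nabla_aB^a{}_{bc}+H\kappa\,\ell_b\ell_c,\qquad \ell^c\bar\nabla_aB^a{}_{bc}=\kappa\,\ell_b .
\end{equation}
When an index is raised with $g^{ab}$, the terms quadratic in $H$ cancel:
\begin{equation}\label{linear}
R^a{}_b=\bar R^a{}_b-H\ell^a\ell^c\bar R_{cb}+\bar g^{ac}\bar\nabla_dB^d{}_{cb}.
\end{equation}
The first property is therefore that $G^a{}_b-\bar G^a{}_b$ is \emph{linear} in $H$. The trace of (\ref{linear}) is
\[
R=\bar R-H\bar R_{cd}\ell^c\ell^d+H''+2\Theta H'+(\Theta'+\Theta^2)H .
\]
Combining it with the contraction of (\ref{linear}) with $\ell^b$ gives the second property,
\begin{equation}\label{eigen}
\left(G^a{}_b-\bar G^a{}_b\right)\ell^b=-\tfrac12\left[(\Theta H)'+\left(\Theta^2-2\omega^2+\bar R_{cd}\ell^c\ell^d\right)H\right]\ell^a .
\end{equation}

\subsection{Reduction to Einstein's equations}
At a configuration with $W^2\equiv0$, varying $W_a$ in (\ref{action}) gives
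\begin{equation}\label{V}
V^a:=G^a{}_bW^b+2(\nabla_bW^b)W^a=0 .
\end{equation}
To vary the metric at fixed $W_a$, introduce $g_s=g+s\,W\otimes W$. Up to a divergence,
\[
-\sqrt{-g}\,G^{ab}W_aW_b=\partial_s\left(\sqrt{-g}\,R\right)[g_s]\big|_{s=0}.
\]
This identity holds for every $W$, and $\partial_s$ commutes with the Euler-Lagrange operator. For null $W$ the determinant of $g_s$ is independent of $s$. Thus the first $\alpha$ term in (\ref{action}) adds $4\alpha\,\partial_sG^{ab}[g_s]|_{s=0}$ to $G^{ab}$ in the metric equation.

In the second $\alpha$ term only the variation of the factor $W^2$ survives, and it adds $-8\alpha(\nabla_cW^c)W^aW^b$. The third term adds nothing. We now lower an index, using $g_s^{ab}=g^{ab}-sW^aW^b$. The extra term $-4\alpha G^a{}_cW^cW_b$ so produced completes $V^a$, and the metric equation becomes
\begin{equation}\label{E}
G^a{}_b+4\alpha\,\partial_sG^a{}_b[g_s]\big|_{s=0}+\Lambda\delta^a_b-4\alpha V^aW_b=8\pi T^a{}_b .
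\end{equation}

So far $W$ need not be geodesic. Let $N^a=W^b\nabla_bW^a$, and form $B^a{}_{bc}$ with background $g$ and $h_{ab}=W_aW_b$. Then $B^a{}_{bc}W^c=\tfrac12(N^aW_b+W^aN_b)$ and $B^a{}_{bc}W^bW^c=0$. The linearized Ricci tensor is $\nabla_aB^a{}_{bc}$, and it obeys
\[
W^bW^c\nabla_aB^a{}_{bc}=-2B^a{}_{bc}W^c\nabla_aW^b=-N_aN^a .
\]
Equation (\ref{V}) implies $G_{ab}W^aW^b=0$. Contracting (\ref{E}) with $W_aW^b$ therefore leaves
\begin{equation}\label{geo}
8\pi T_{ab}W^aW^b=-4\alpha N_aN^a .
\end{equation}
Suppose that $W\neq0$. Since $N$ is orthogonal to the null vector $W$, we have $N_aN^a\geq0$, with equality only if $N\propto W$. Hence $\alpha T_{ab}W^aW^b\geq0$ forces $W$ to be geodesic. Locally we can then write $W=w\ell$ with $\ell$ affinely parametrized.

For any field of the form $W=w\ell$, Eq.~(\ref{linear}) shows that $G^a{}_b[g_s]$ is an affine function of $s$. The first two terms of (\ref{E}) then sum to the Einstein tensor of $\tilde g=g+4\alpha W\otimes W$:
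\begin{equation}\label{Etilde}
\tilde G^a{}_b+\Lambda\delta^a_b-4\alpha V^aW_b=8\pi T^a{}_b .
\end{equation}
When $V^a=0$, this is Einstein's equation for $\tilde g$. If also $w\neq0$, then $\ell$ is an eigenvector of $G^a{}_b$ by (\ref{V}). By (\ref{eigen}) it is an eigenvector of $\tilde G^a{}_b$, and so of $T^a{}_b$.

It remains to evaluate $V^a$. Suppose that $\tilde g$ obeys Einstein's equation and that $T^a{}_b\ell^b=-\rho\,\ell^a$, so that $\tilde R_{ab}\ell^a\ell^b=0$. Equation (\ref{eigen}), with $\bar g=\tilde g$ and $H=-4\alpha w^2$, gives
\begin{equation}\label{Vw}
V^a=2w\left[(w+\alpha\Theta w^2)'+\Theta(w+\alpha\Theta w^2)-2\alpha\omega^2w^2-\tfrac12(\Lambda+8\pi\rho)\right]\ell^a .
\end{equation}
Equations (\ref{geo})--(\ref{Vw}) establish both directions of the following statement.

\paragraph{Main result:}
{\itshape Let $\tilde g$ solve $\tilde G^a{}_b+\Lambda\delta^a_b=8\pi T^a{}_b$. Let $\ell$ be any affinely parametrized null geodesic field of $\tilde g$ with $T^a{}_b\ell^b=-\rho\,\ell^a$, and let $w$ satisfy
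\begin{equation}\label{transport}
(w+\alpha\Theta w^2)'+\Theta(w+\alpha\Theta w^2)=2\alpha\omega^2w^2+\tfrac12(\Lambda+8\pi\rho)
\end{equation}
along each ray. Then
\begin{equation}\label{lift}
g_{ab}=\tilde g_{ab}-4\alpha w^2\ell_a\ell_b,\qquad W_a=w\,\ell_a
\end{equation}
solves the metric and vector equations of (\ref{action}) with the same $T^a{}_b$. Conversely, every solution in which $W$ is null and nowhere zero, and $\alpha T_{ab}W^aW^b\geq0$, is locally of this form.}

We call $\tilde g$ the seed. For a vacuum seed every null geodesic congruence is allowed, whatever its shear and twist. For null dust, $T^a{}_b=\sigma\ell^a\ell_b$, we have $\rho=0$, and the matter equation $\nabla_a(\sigma\ell^a)=0$ is the same in both metrics. The inequality in the converse holds in these two cases. For $\alpha>0$ it holds for all matter obeying the null energy condition.

\subsection{Radiating black holes}
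Let the rays be twist-free, $\omega=0$. Let $A>0$ be their cross-sectional area, $A'=\Theta A$, and let $S$ satisfy $S'=\tfrac12A(\Lambda+8\pi\rho)$. Multiplying (\ref{transport}) by $A$ makes it a total derivative. Its general solution is
\begin{equation}\label{quad}
A\,(w+\alpha\Theta w^2)=Q+S,\qquad Q'=0 .
\end{equation}
The hair $Q$ is an arbitrary function on the three-dimensional space of rays. The root that has a limit as $\alpha\to0$ is
\begin{equation}\label{w}
w=\frac{2(Q+S)}{A+\sqrt{A^2+4\alpha\Theta A\,(Q+S)}},
\end{equation}
and it is smooth wherever the radicand is positive. Until Appendix~\ref{app:charge} we set $\Lambda=\rho=S=0$.

Take any solution of GR in Bondi-Sachs form \cite{BS}, in vacuum or with null dust moving along the rays:
\begin{equation}
d\tilde s^2=-Ue^{2\beta}dv^2+2\epsilon e^{2\beta}dv\,dr+r^2q_{ij}(dx^i-U^idv)(dx^j-U^jdv),\qquad \partial_r\det q=0 .
\end{equation}
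Here $v$ is an advanced time for $\epsilon=1$ and a retarded time for $\epsilon=-1$. For $\ell_adx^a=\epsilon\,dv$ we have $\ell^a\partial_a=e^{-2\beta}\partial_r$, $\Theta=2e^{-2\beta}/r$ and $A=r^2$. We thus obtain the radiating solution
\begin{equation}\label{bondi}
ds^2=d\tilde s^2-4\alpha w^2dv^2,\qquad W=\epsilon w\,dv,\qquad
w=\frac{2Q(v,x^i)}{r^2\left[1+\sqrt{1+8\alpha Qe^{-2\beta}/r^3}\right]} .
\end{equation}
Only $U$ changes. For an asymptotically flat seed it changes by $O(r^{-4})$, so the news and the mass and angular momentum aspects of the metric are those of the seed.

Explicit examples come from the Robinson-Trautman seeds \cite{RT}. Let $\gamma=e^{2\chi(v,x^i)}\gamma_0$, where $\gamma_0$ is the unit sphere metric. Let $K$ be the Gaussian curvature of $\gamma$, and let a dot denote $\partial_v$. The metric with $\beta=U^i=0$, $q=\gamma$ and $U=K-2\epsilon r\dot\chi-2M(v)/r$ solves Einstein's equations with null dust of density \cite{RT}
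\begin{equation}\label{density}
\sigma=\frac{\nabla_\gamma^2K+4\epsilon\,(\dot M+3M\dot\chi)}{16\pi r^2}.
\end{equation}
Equation (\ref{quad}) gives $4\alpha w^2=2Q/r-2rw$, and (\ref{bondi}) becomes
\begin{align}
ds^2&=-f\,dv^2+2\epsilon\,dv\,dr+r^2\gamma_{ij}dx^idx^j,\nonumber\\
f&=K-2\epsilon r\dot\chi-\frac{2(M-Q)}{r}+\frac{r^2}{2\alpha}\left[1-\sqrt{1+\frac{8\alpha Q}{r^3}}\right],\label{rt}
\end{align}
with the same density (\ref{density}). The functions $M(v)$, $\chi(v,x^i)$ and $Q(v,x^i)$ are all free. We note three cases.

(i) For $\chi=0$ and $Q=M(v)$ we recover the metric of Ref.~\cite{GM}, now as a solution of a four-dimensional action. For $\chi=0$ and constant $M$ and $Q$ we recover the static metric of Ref.~\cite{CFH}.

(ii) Let $e^{-\chi}=u^0(v)-\mathbf u(v)\cdot\mathbf n$, where $(u^0,\mathbf u)$ is any four-velocity and $\mathbf n$ is the unit radial vector. Then $K=1$, and $\dot\chi$ is a dipole whose amplitude is the proper acceleration $\mathfrak a(v)$. The seed is Kinnersley's photon rocket \cite{Kinnersley}. With $Q=M(v)$, Eq.~(\ref{rt}) is the black hole of Ref.~\cite{GM} in arbitrary accelerated motion.

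(iii) For $\epsilon=-1$ and constant $Q=M>0$, the vacuum condition is $12M\dot\chi=\nabla^2_\gamma K$. Chru\'sciel \cite{Chrusciel} proved that, for any smooth initial $\gamma$, this equation has a solution for all later times that converges exponentially to a round metric. Normalize the conserved area to $4\pi$ and take $\alpha>0$. Then (\ref{rt}) is an exact vacuum spacetime that sheds an arbitrarily large initial distortion in gravitational waves and settles to (\ref{gl}).

\paragraph{Energy conditions:}
Null dust satisfies the weak, strong and dominant energy conditions exactly when $\sigma\geq0$. The density is that of the seed, so this places no restriction on $\alpha$ or $Q$. In case (ii) the condition is $\epsilon\dot M\geq3M\mathfrak a$, for $M>0$.

\subsection{Rotating black holes}\label{sec:rot}
In this subsection $\alpha>0$ and $Q\geq0$. We take the Kerr seed, with $0<a<M$, $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Since the congruence need not be a principal one, we may choose it to be twist-free.

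Pretorius and Israel \cite{PI} constructed such a congruence. In Boyer-Lindquist coordinates, define $\theta_*(r,\theta)$ in the northern hemisphere by
\begin{equation}
\int_r^\infty\frac{dy}{P(y,\theta_*)}=\int_\theta^{\theta_*}\frac{d\vartheta}{a\sqrt{\sin^2\theta_*-\sin^2\vartheta}},\qquad
P(r,\theta_*)^2=(r^2+a^2)^2-a^2\Delta\sin^2\theta_* .
\end{equation}
They showed that
\begin{equation}\label{PIl}
\ell_adx^a=dt+\frac{P}{\Delta}\,dr+a\sqrt{\sin^2\theta_*-\sin^2\theta}\;d\theta ,
\end{equation}
extended by equatorial reflection, is the gradient of a null function. Its level sets are ingoing light cones that become spherical at infinity, cross the future horizon regularly, and have no caustics for $r>0$. The angle $\theta_*$ is constant along each ray, and $\ell^r=P/\Sigma$. By their Eqs.~(25) and (33), the area per unit solid angle at infinity is
\begin{equation}
A=\frac{P}{J},\qquad J=\left(\frac{\partial\cos\theta_*}{\partial\cos\theta}\right)_r .
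\end{equation}
We have $\Theta=A'/A\geq0$. Otherwise the Raychaudhuri inequality $\Theta'\leq-\Theta^2/2$ would produce a caustic at larger $r$. Hence
\begin{equation}\label{kerr}
ds^2=ds^2_{\rm Kerr}-\frac{16\alpha Q^2}{\left(A+\sqrt{A^2+4\alpha QA'}\right)^2}\,(\ell_adx^a)^2
\end{equation}
is a smooth vacuum solution for all $r>0$, with $w$ given by (\ref{w}).

For constant $Q$ this solution is stationary and axisymmetric, and it differs from Kerr by $O(r^{-4})$. It reduces to (\ref{gl}) when $a\to0$ and $Q=M$. For $Q>0$ it is not Kerr in other coordinates. Indeed, wherever $\Theta>0$ we have $(\Theta/A)'<0$, so $\nabla_aW^a=(Aw)'/A>0$ by (\ref{w}), and $G_{ab}\neq0$ by (\ref{V}).

The ingoing principal congruence gives a second family. In ingoing Kerr coordinates $\ell^a\partial_a=\partial_r$, $\Theta=2r/\Sigma$ and $\omega^2=2p^2/\Sigma^2$, where $p=a\cos\theta$. The seed is a flat metric plus $H\ell_a\ell_b$ with $H=2Mr/\Sigma$. The right side of (\ref{eigen}) vanishes for this $H$ even if $M=M(v)$. The radiating Kerr metric \cite{KV} is therefore an admissible seed with $\rho=0$, although its source is not pure null dust. For $z=\Sigma w$, Eq.~(\ref{transport}) reads
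\begin{equation}\label{z}
\frac{dz}{dr}=\frac{2\alpha z^2(3r^2+p^2)}{\Sigma\,(\Sigma^2+4\alpha rz)} .
\end{equation}
Up to the sign convention for the vector field, this is Eq.~(3.11) of Ref.~\cite{Fernandes} at the Gauss-Bonnet couplings. It was derived there for stationary fields.

We have no closed form for (\ref{z}), but it has global solutions. With $x=1/r$ it becomes
\[
\frac{dz}{dx}=-\frac{2\alpha x^2z^2(3+p^2x^2)}{(1+p^2x^2)\left[(1+p^2x^2)^2+4\alpha x^3z\right]} .
\]
The right side is analytic and nonpositive for $x,z\geq0$, and it vanishes at $z=0$. The unique solution with $z=Q$ at $x=0$ therefore stays in $[0,Q]$ and exists for all $x\geq0$. It depends smoothly on $p$ and $Q$. Thus every $M(v)$ and every $Q(v,\theta,\varphi)\geq0$ determine a rotating, radiating solution on $r>0$, with $0\leq w\leq Q/\Sigma$.

\section{Location of the horizons}\label{sec:hor}
We now take $\alpha>0$ and ingoing rays, so that $-\ell$ is future directed. We say that a point \emph{escapes} if $r$ is unbounded along some future causal curve that starts there. The remaining points form the black hole region ${\cal B}$, whose boundary is the event horizon ($EH$).

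By (\ref{lift}), $g(X,X)\leq\tilde g(X,X)$ for every vector $X$. Every causal curve of the seed is therefore causal for $g$, and
\begin{equation}\label{incl}
{\cal B}(g)\subseteq{\cal B}(\tilde g).
\end{equation}
The Gauss-Bonnet term can thus only shrink the black hole region of the seed.

\paragraph{Rotating solutions:}
Consider the two families of Sec.~\ref{sec:rot}, with constant $M$ and $0\leq Q\leq Q_0$. In both, $\Sigma g^{rr}=\Delta+4\alpha\Sigma(w\ell^r)^2$. On $r=M$ we have $w\ell^r\leq CQ_0/\Sigma$. Here $C=1$ for the principal congruence, and $C=\max_{r=M}J$ for (\ref{kerr}), because $w\leq Q/A$. Hence $g^{rr}<0$ on $r=M$ whenever
\begin{equation}
a^2+\frac{4\alpha C^2Q_0^2}{M^2}<M^2 .
\end{equation}
Since $r$ decreases along $-\ell$, future causal curves can then cross $r=M$ only inwards. These solutions are therefore black holes. By (\ref{incl}), their $EH$ lies in $M\leq r\leq M+\sqrt{M^2-a^2}$.

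\paragraph{Radiating solutions:}
Consider (\ref{rt}) with $\epsilon=1$ and $Q=M(v)>0$. We write
\begin{equation}\label{psi}
f=K-2r\dot\chi-r^2\psi,\qquad \psi+\alpha\psi^2=\frac{2M}{r^3},\qquad\psi>0 .
\end{equation}
The surfaces of constant $v$ and $r$ have null normals $-\partial_r$ and $\partial_v+\tfrac12f\partial_r$, with expansions $-2/r$ and $(K-r^2\psi)/r$. For $K=1$ and $M^2>\alpha$, the outer marginally trapped sphere, or apparent horizon ($AH$), is at
\begin{equation}
r_{AH}=M+\sqrt{M^2-\alpha},
\end{equation}
whatever the acceleration. On it $g_{vv}=2r\dot\chi$. The coincidence of the $AH$ with the timelike limit surface $g_{vv}=0$, found in Ref.~\cite{GM}, is thus lost once the black hole accelerates.

To locate the $EH$ for general $\chi$, we define
\begin{equation}
\xi=re^{\chi},\qquad k=K+\gamma^{ij}\partial_i\chi\,\partial_j\chi,\qquad
\xi_\pm=\frac{e^\chi}{k}\left(M\pm\sqrt{M^2-\alpha k^3}\right).
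\end{equation}
For $v\geq v_0$ we assume that $(\chi,k,M)$ stays in a compact subset of $\mathbb R\times(0,\infty)^2$, that $M^2>\alpha k^3$, and that $\sup\xi_-<\inf\xi_+$. No condition is placed on $\dot M$ or $\dot\chi$. Let $\xi_{\min}(v)$ and $\xi_{\max}(v)$ be the infimum and supremum of $\xi_+$ over $[v,\infty)\times S^2$.

From $g^{rr}=f$, $g^{vr}=1$ and $g^{ij}=\gamma^{ij}/r^2$ we find
\begin{equation}\label{norm}
g^{ab}\partial_a\xi\,\partial_b\xi=e^{2\chi}(k-r^2\psi).
\end{equation}
The function $y+\alpha y^2$ increases for $y>0$. Comparing its values at $k/r^2$ and at $\psi$ shows that (\ref{norm}) has the sign of $kr^2-2Mr+\alpha k^2$. It is negative for $\xi_-<\xi<\xi_+$ and positive for $\xi>\xi_+$.

Take a point with $\xi<\xi_{\min}(v)$, and choose $c$ with $\max(\xi,\sup\xi_-)<c<\xi_{\min}(v)$. From time $v$ onwards, $d\xi$ is timelike on the surface $\xi=c$. It is negative on $-\partial_r$, and hence on every future causal vector there. As $v$ cannot decrease along a future causal curve, no such curve from our point passes beyond $\xi=c$. The point lies in ${\cal B}$.

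Next take a point with $\xi>\xi_{\max}(v)$, and follow the curve
\[
\frac{dx^i}{dv}=\frac{\gamma^{ij}\partial_j\chi}{r},\qquad
\frac{dr}{dv}=\tfrac12\left(f-\gamma^{ij}\partial_i\chi\,\partial_j\chi\right).
\]
It is null, and along it $d\xi/dv=\tfrac12e^\chi(k-r^2\psi)$. This rate is positive and bounded above, so the curve exists for all later times. By compactness, the rate has a positive lower bound on each closed bounded interval of $\xi$ above $\xi_{\max}(v)$. Hence $\xi\to\infty$ and the point escapes. At each time $v$ the boundary of ${\cal B}$ therefore obeys
\begin{equation}\label{bounds}
\xi_{\min}(v)\;\leq\;\xi_{EH}\;\leq\;\xi_{\max}(v).
\end{equation}

In the spherical case, $\chi=0$, the assumptions reduce to $\sqrt\alpha<\inf M\leq\sup M<\infty$, and $\xi_+=r_{AH}$. Suppose that $M$ is monotonic and not constant on $[v,\infty)$, and set $c=r_{AH}(v)$.

If $M$ decreases, then $f\geq0$ on $r=c$ at later times. The outgoing ray $dr/dv=f/2$ from $(v,c)$ stays in $r\geq c$, so it eventually lies strictly above $\xi_{\max}$. By continuity, so do the rays that start slightly below $c$, and they escape.

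If $M$ increases, the same ray stays in $r\leq c$ and eventually lies strictly below $\xi_{\min}$. So do the rays that start slightly above $c$. Every causal curve obeys $dr/dv\leq f/2$, so their starting points lie in ${\cal B}$. Together with (\ref{bounds}), this gives
\begin{equation}
\begin{aligned}
r_{AH}(\infty)\leq r_{EH}(v)<r_{AH}(v)&\qquad\text{if }\dot M\leq0,\\
r_{AH}(v)<r_{EH}(v)\leq r_{AH}(\infty)&\qquad\text{if }\dot M\geq0 .
\end{aligned}
\end{equation}
The first line extends the ordering of Ref.~\cite{GM} to arbitrary luminosity. By (\ref{density}) it requires an influx of negative energy. When the energy conditions hold, the ordering is reversed.

\paragraph{Exposure of the singularity:}
Finally take $\chi=0$, constant $M>0$, and a smooth $Q(v)\geq0$ of compact support. By (\ref{density}) this is a vacuum solution. It describes a pulse of the vector field falling into a Schwarzschild black hole, with
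\[
f=1-\frac{2M}{r}+4\alpha w^2,\qquad r^2w+2\alpha rw^2=Q .
\]
We have $f\geq1$ exactly when $w\geq\sqrt{M/(2\alpha r)}$, that is, when $Q\geq M+\sqrt{Mr^3/(2\alpha)}$. Suppose that
\begin{equation}
Q\geq M+M^2\sqrt{\frac{27}{2\alpha}}
\end{equation}
during an interval of advanced time of length $6M$. Then $f\geq1$ for $0<r\leq3M$ throughout that interval.

Consider the outgoing ray that passes through $r=3M$ at the end of the interval. Afterwards $f\geq1-2M/r\geq1/3$ along it, so it escapes. Traced backwards it has $dr/dv\geq1/2$, so it reaches $r=0$ within the interval. There the Kretschmann scalar diverges, because it is at least $4(1-f)^2/r^4$ and $f\sim2(Q-M)/r$. The pulse thus makes a curvature singularity visible from infinity, while the mass stays equal to $M$.

\section{CONCLUSION}
The null sector of the vector-tensor $4D$ Einstein-Gauss-Bonnet gravity consists of Einstein's equations, a null geodesic congruence and the transport equation (\ref{transport}). This gives the closed-form counterpart (\ref{bondi}) of every Bondi-Sachs solution of GR, in vacuum or with null dust along the rays. The black hole of Ref.~\cite{GM} is the spherical member with $Q=M$. The same construction gives the rotating black hole (\ref{kerr}), as well as solutions that both rotate and radiate, an extension proposed in Ref.~\cite{GM}.

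The reduction concerns the action (\ref{action}) with a null vector field, and we make no corresponding claim for the scalar-tensor theory. The freedom in $\ell$ and $Q$ shows that mass and spin are far from fixing a black hole in this theory. We have not studied stability, nor whether the exposure of the singularity survives perturbations with $W^2\neq0$. The latter question bears on cosmic censorship for generic data.

\appendix
\section{Charged radiating black holes with a cosmological constant}\label{app:charge}
Let the seed carry a Maxwell field with $F^a{}_b\ell^b\propto\ell^a$, possibly together with charged null dust moving along $\ell$. We keep $F_{ab}$ fixed in (\ref{lift}). When its two indices are raised, the two terms linear in $w^2$ cancel by antisymmetry and the quadratic term vanishes. Thus $F^{ab}$ and $\sqrt{-g}$ are unchanged, and so are Maxwell's equations and $T^a{}_b$. Moreover $\ell$ is an eigenvector of $T^a{}_b$. The main result therefore applies to all such seeds, including Kerr-Newman and the charged C-metric.

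For the Bonnor-Vaidya seed \cite{BV} with charge $e(v)$,
\[
U=1-\frac{2M}{r}+\frac{e^2}{r^2}-\frac{\Lambda r^2}{3},\qquad 8\pi\rho=\frac{e^2}{r^4},\qquad S=\frac{\Lambda r^3}{6}-\frac{e^2}{2r}.
\]
Equation (\ref{quad}) then gives
\begin{equation}
f=1-\frac{2(M-Q)}{r}+\frac{r^2}{2\alpha}\left[1-\sqrt{1+8\alpha\left(\frac{Q}{r^3}-\frac{e^2}{2r^4}+\frac{\Lambda}{6}\right)}\right],
\end{equation}
with $Q(v,\theta,\varphi)$ arbitrary. The charged solution of Ref.~\cite{GM} is the case $Q=M(v)$.

\section{Accelerating black holes in $D$ dimensions}\label{app:D}
Case (ii) can also be obtained without the vector field. Take $\epsilon=1$ and $\chi$ as in (ii), now on $S^{D-2}$, and consider
\begin{equation}\label{Dmetric}
ds^2=-F\,dv^2+2\,dv\,dr+r^2e^{2\chi}\gamma_0,\qquad F=1-2r\dot\chi-H(v,r).
\end{equation}
For $H=0$ this metric is flat. It is the Minkowski metric in the coordinates $X^\mu=X_0^\mu(v)-re^\chi(1,\mathbf n)$, where $\dot X_0^\mu=u^\mu$.

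Let $\bar e^i$ be $e^\chi$ times a fixed orthonormal coframe of $\gamma_0$. Put $e^0=dv$, $e^1=dr-\tfrac12F\,dv$ and $e^i=r\bar e^i$, so that $ds^2=2e^0e^1+e^ie^i$. The connection forms $\omega^i{}_j$ are those of $\gamma$ at fixed $v$, and the others are
\[
\omega^0{}_0=-\left(\dot\chi+\tfrac12H_r\right)dv,\qquad
\omega^i{}_1=\bar e^i,\qquad
\omega^i{}_0=\tfrac12(1-H)\,\bar e^i-\bar e_i(\dot\chi)\,dv .
\]
Subtracting the vanishing curvature of the $H=0$ metric, we find
\begin{align*}
\Omega^0{}_0&=\tfrac12H_{rr}\,e^0\wedge e^1,\qquad
\Omega^i{}_1=\frac{H_r}{2r}\,e^i\wedge e^0,\qquad
\Omega^i{}_j=\frac{H}{r^2}\,e^i\wedge e^j,\\
\Omega^i{}_0&=\frac{1}{2r}\,e^i\wedge\left[H_r\,e^1+\left(\dot H+\dot\chi\,(2H-rH_r)\right)e^0\right].
\end{align*}
With $H=r^2\psi$, the acceleration enters only through the replacement $\dot\psi\to\dot\psi-r\dot\chi\,\psi_r$. Now let $\psi+\alpha\psi^2=2M(v)/r^{D-1}$. Then
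\[
(1+2\alpha\psi)\left(\dot\psi-r\dot\chi\,\psi_r\right)=\frac{2\left[\dot M+(D-1)M\dot\chi\right]}{r^{D-1}} .
\]
At each point, the Riemann tensor is therefore that of the $\chi=0$ metric with $\dot M$ replaced by $\dot M+(D-1)M\dot\chi$.

The $\chi=0$ metric solves the field equations of (\ref{egb}) with null dust, $8\pi\sigma=(D-2)\dot M/r^{D-2}$ \cite{EGBV}. These equations are algebraic in the Riemann tensor. Hence (\ref{Dmetric}) solves them for every $D\geq5$, with
\begin{equation}
8\pi\sigma=\frac{(D-2)\left[\dot M+(D-1)M\dot\chi\right]}{r^{D-2}} .
\end{equation}
Setting $D\to4$ at fixed $\alpha$, as in Refs.~\cite{GL,GM}, gives Eqs.~(\ref{density}) and (\ref{rt}) with $K=1$ and $Q=M$.

\end{document}
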